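\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Cauchy}{\operatorname{Cauchy}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\title[Cauchy laws for zeta from the Poisson formula]
{Cauchy laws for the Riemann zeta function\\ from the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
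\subjclass[2020]{11M26, 11M06, 60E07, 60F05}
\keywords{Cauchy distribution, Riemann zeta function, logarithmic derivative,
Poisson formula}

\begin{document}
\begin{abstract}
We give a short proof of two limit theorems of Najnudel and Nikeghbali. The
first is an unconditional Cauchy law for a truncated sum over the ordinates of
the zeros of $\zeta$. The second is a Cauchy law for $\zeta'/\zeta$ on the
critical line, under a hypothesis on the total distance of the zeros from that
line. We move the zeros onto the critical line and apply the Poisson formula at
a point far to its right, where the Dirichlet series of $\zeta'/\zeta$
converges absolutely. No limiting point process and no mean-square estimate for
the zeros is needed. The argument also gives the rate $O(1/\log T)$ in the
unconditional limit.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

We reprove the main theorem of Najnudel and Nikeghbali \cite[Theorem~1.1]{NN}
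by a direct argument in a half-plane. We first recall the two statistics
concerned, and state the result with the error terms that the argument gives.

Throughout, $T\ge100$ is a parameter, $L=\log T$, and the height $t_T$ is drawn
uniformly from $I=[T/L,T]$. Sums over $\rho=\beta+\ii\gamma$ run over the
nontrivial zeros of $\zeta$, each repeated according to its multiplicity. With
$u_{\rho,T}=(\gamma-t_T)L/(2\pi)$, define
\[
 P_T=-\frac1\pi\sum_{0<|u_{\rho,T}|\le L^2}\frac1{u_{\rho,T}},\qquad
 A_T=\frac{2\ii}L\frac{\zeta'}\zeta\Bigl(\frac12+\ii t_T\Bigr)+\ii,\qquad
 H(T)=\sum_{\substack{0<\gamma\le2T\\ \beta>1/2}}\Bigl(\beta-\frac12\Bigr).
\]
The letter $X$ denotes a variable of law $\Cauchy(0,1)$, that is, of density
$1/[\pi(1+x^2)]$. The distance $\dBL(\mu,\nu)$ is the supremum of
$|\int f\dd\mu-\int f\dd\nu|$ over $1$-Lipschitz functions
$f\colon\C\to[-1,1]$; it metrizes weak convergence. Implied constants are
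absolute unless they carry a subscript.

\begin{theorem}[Cauchy limits with error terms]\label{thm:main}
Unconditionally,
\begin{align}
 \dBL\bigl(\Law(P_T),\Cauchy(0,1)\bigr)&\ll\frac1{\log T},\label{eq:rate}\\
 \dBL\bigl(\Law(A_T),\Law(P_T)\bigr)&\ll\sqrt{\frac{H(T)}T}+\frac1{\log T}.
 \label{eq:comparison}
\end{align}
In particular, $P_T\Longrightarrow\Cauchy(0,1)$ as $T\to\infty$. If
$H(T)=o(T)$, then $A_T\Longrightarrow\Cauchy(0,1)$, and this remains true when
the height is drawn uniformly from $[0,T]$ instead of $I$.
\end{theorem}

The convergence statements form Theorem~1.1 of \cite{NN}, and
\eqref{eq:comparison} is the estimate (1.4) of that paper. The rate
\eqref{eq:rate} is not obtained there and appears to be new.

\subsection{A half-plane in place of local limits}
The proof in \cite{NN} passes through point processes. Mean-square estimates of
Fujii and Selberg control the stationary subsequential limits of the rescaled
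ordinates. Periodization gives the Cauchy law for each such limit, and a
transfer theorem carries it back to $P_T$. A local factorization of $\zeta$
then links $P_T$ to $A_T$. As recorded in \cite{NN}, the limit of $A_T$ had been
stated under the Riemann hypothesis by Sodin \cite[Section~3.4.5]{Sodin}, who
also works with local limits.

We keep $T$ fixed and use the single function
$G(s)=(2\ii/L)\sum_\rho(s-\frac12-\ii\gamma)^{-1}$. It maps $\Re s>1/2$ into
the upper half-plane and is real on the critical line. By the Poisson formula,
its boundary value at a uniform height is nearly standard Cauchy as soon as $G$
is close to $\ii$ on some parallel line at distance $o(T)$. Since this distance
need not be microscopic, we take it equal to $L$. There the real parts of the
zeros hardly matter and $\zeta'/\zeta$ is bounded, so the partial fraction
expansion of $\zeta'/\zeta$ gives $G\approx\ii$. The same expansion, read on
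the critical line, compares $G$ with $A_T$.

\subsection{Relation with earlier work}
The principle that a holomorphic map between half-planes with real boundary
values sends Cauchy laws to Cauchy laws is classical. It is a form of
L\"owner's lemma; see Letac \cite{Letac}. Aizenman and Warzel
\cite[Theorem~2.3 and Lemma~2.5]{AW} used the Poisson formula to identify the
limiting law of such a map over long intervals, and Bouchaud and Potters
\cite[Appendix~A]{BP} presented their argument through a Cauchy perturbation of
the observation point. Lemma~\ref{lem:poisson} below is a version of this
argument on a finite interval, with an error term. Two further steps are
adapted from \cite{NN}: the partial summation in Lemma~\ref{lem:truncation}
comes from its Appendix~A, and the square roots followed by Cauchy--Schwarz in
Proposition~\ref{prop:off} come from its Section~8. All three steps are proved
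in full below. Our contribution is to apply the Poisson formula directly to the
projected zeros, at distance $L$ from the critical line.

In Section~\ref{sec:poisson}, we prove the general estimate for boundary
values. In Section~\ref{sec:projected}, we apply it to $G$ and bound the effect
of truncation. Section~\ref{sec:off} restores the real parts of the zeros and
completes the proof of Theorem~\ref{thm:main}.

\section{Boundary values at a uniform height}\label{sec:poisson}

We use the Poisson formula in the following form \cite[Chapter~I]{Garnett}: if
$V$ is bounded and continuous on $\Re s\ge\sigma$ and harmonic in the interior,
then
\[
 V(\sigma+y+\ii t)=\E\,V\bigl(\sigma+\ii(t+yX)\bigr)\qquad(y>0,\ t\in\R).
\]

\begin{lemma}[Approximate Cauchy law]\label{lem:poisson}
Let $G$ be holomorphic on $\Re s>1/2$, with $\Im G>0$. Suppose that
$g(t)=\lim_{\delta\downarrow0}G(\frac12+\delta+\ii t)$ exists and is real for
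almost every $t$. Let $\tau$ be uniform on an interval of length $\ell$. Then,
for every $y>0$ and every continuous $f\colon\R\to[-1,1]$,
\[
 \bigl|\E f(g(\tau))-\E f(X)\bigr|
 \ll\E\bigl|G(\tfrac12+y+\ii\tau)-\ii\bigr|+\sqrt{y/\ell}.
\]
\end{lemma}

\begin{proof}
Let $U(a+\ii b)=\E f(a+bX)$ be the Poisson integral of $f$. It is harmonic for
$b>0$, continuous for $b\ge0$, equal to $f$ for $b=0$, and bounded by one.
Hence $U\circ G$ is bounded and harmonic on $\Re s>1/2$. Apply the Poisson
formula to it with $\sigma=\frac12+\delta$, and let $\delta\downarrow0$. By
dominated convergence,
\begin{equation}\label{eq:exact}
 U\bigl(G(\tfrac12+y+\ii t)\bigr)=\E f\bigl(g(t+yX)\bigr)\qquad(t\in\R).
\end{equation}
We average this identity over $t=\tau$, taken independent of $X$.

On the left we use $|U(w)-U(\ii)|\ll|w-\ii|$. This follows from the gradient
estimate for bounded harmonic functions if $|w-\ii|\le1/2$, and from $|U|\le1$
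otherwise. Since $U(\ii)=\E f(X)$, the average of the left side is
$\E f(X)+O\bigl(\E|G(\frac12+y+\ii\tau)-\ii|\bigr)$.

On the right, translating $\tau$ by a number $h$ changes $\E f(g(\tau))$ by at
most $2\min(1,|h|/\ell)\le2\sqrt{|h|/\ell}$. Since $\E\sqrt{|X|}<\infty$, the
average of the right side is $\E f(g(\tau))+O(\sqrt{y/\ell})$.
\end{proof}

\section{The transform of the projected zeros}\label{sec:projected}

We start from textbook facts about $\zeta$, all unconditional; see
\cite[Chapters~12 and~15]{Davenport}. The nontrivial zeros are nonreal, satisfy
$0<\beta<1$, and are invariant, with multiplicity, under
$\rho\mapsto\overline\rho$ and $\rho\mapsto1-\overline\rho$. Note also that
$T/L\ge L\ge4$ and $|I|\ge T/2$.

By the Riemann--von Mangoldt formula and the symmetry $\gamma\mapsto-\gamma$,
the number of ordinates in any interval with real endpoints $a\le b$ is
\begin{equation}\label{eq:count}
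 \Phi(b)-\Phi(a)+O\bigl(\log(2+|a|+|b|)\bigr),\qquad
 \Phi(v)=\frac v{2\pi}\log\frac{|v|}{2\pi e},\quad\Phi(0)=0.
\end{equation}
In particular $[v,v+1]$ contains $O(\log(2+|v|))$ ordinates, so that
\begin{equation}\label{eq:square}
 \sum_\rho\frac1{L^2+(t-\gamma)^2}
 \ll\sum_{k\in\Z}\frac{L+\log(2+|k|)}{L^2+k^2}\ll1\qquad(t\in I).
\end{equation}

Let $s=\frac12+y+\ii t$, where $0\le y\le L$ and $t\in I$ is not an ordinate.
The Hadamard product and Stirling's formula give
\begin{equation}\label{eq:hadamard}
 \frac{\zeta'}\zeta(s)-\sum_\rho\frac1{s-\rho}
 =\frac{\log\pi}2-\frac1{s-1}-\frac12\frac{\Gamma'}\Gamma\Bigl(\frac s2+1\Bigr)
 =-\frac{\log t}2+O(1).
\end{equation}
Here and below, a sum over all zeros is the limit of the sums over
$|\gamma|\le Y$ as $Y\to\infty$.

Now write $\rho^*=\frac12+\ii\gamma$ for the projection of $\rho$, and set
\[
 G(s)=\frac{2\ii}L\sum_\rho\frac1{s-\rho^*},\qquad
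 G_T=G\bigl(\tfrac12+\ii t_T\bigr)=\frac2L\sum_\rho\frac1{t_T-\gamma}.
\]
The terms with ordinates $\pm\gamma$ add up to
$(2s-1)/((s-\frac12)^2+\gamma^2)$, and $\sum\gamma^{-2}<\infty$. The series
therefore converges locally uniformly away from the points $\rho^*$. Term by
term, $\Im G>0$ on $\Re s>1/2$, and $G$ is real on the critical line away from
its poles. Thus Lemma~\ref{lem:poisson} applies to $G$.

Multiplying \eqref{eq:hadamard} by $2\ii/L$, we obtain, for the same points $s$,
\begin{equation}\label{eq:key}
 \frac{2\ii}L\frac{\zeta'}\zeta(s)+\ii-G(s)
 =\frac{2\ii}L\sum_\rho\frac{\beta-\frac12}{(s-\rho)(s-\rho^*)}
  +O(\varepsilon(t)),
 \qquad\varepsilon(t)=\frac{1+\log(T/t)}L.
\end{equation}
We have $\varepsilon(t)\ge1/L$ on $I$. Moreover $\E\,\varepsilon(t_T)\le3/L$,
because $\int_0^T\log(T/t)\dd t=T\le2|I|$. We shall use \eqref{eq:key} twice,
first with $y=L$ and then with $y=0$.

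\begin{proposition}[Cauchy law of the full transform]\label{prop:full}
For every continuous $f\colon\R\to[-1,1]$,
\[
 |\E f(G_T)-\E f(X)|\ll1/L.
\]
\end{proposition}

\begin{proof}
Take $s=\frac12+L+\ii t$ in \eqref{eq:key}. Then
$|s-\rho^*|^2=L^2+(t-\gamma)^2$ and $|s-\rho|\ge\frac12|s-\rho^*|$, so the sum
over $\rho$ is $O(1)$ by \eqref{eq:square}. Also
$|\zeta'(s)/\zeta(s)|\le\sum_n\Lambda(n)n^{-2}\ll1$. Hence
\[
 G\bigl(\tfrac12+L+\ii t\bigr)=\ii+O(\varepsilon(t)).
\]
Lemma~\ref{lem:poisson}, with $\tau=t_T$ and $y=L$, now gives the bound
$O(\E\,\varepsilon(t_T)+\sqrt{L/T})=O(1/L)$.
\end{proof}

The variable $P_T$ is the part of $G_T$ coming from the ordinates within
$2\pi L$ of $t_T$. The contributions of the remaining ordinates above and below
$t_T$ nearly cancel.

\begin{lemma}[Truncation]\label{lem:truncation}
Almost surely, $|P_T-G_T|\ll1/L$.
\end{lemma}

\begin{proof}
Assume that $t=t_T$ is not an ordinate, and put $W=2\pi L$. Let $Q(x)$ be the
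number of ordinates in $(t,t+x]$ minus the number in $[t-x,t)$. As
$Y\to\infty$, the cutoffs $|\gamma|\le Y$ and $|\gamma-t|\le Y$ in the series
for $G_T$ differ by $O_t(\log Y)$ terms of size $O(1/Y)$, so they give the same
limit. By partial summation,
\begin{equation}\label{eq:parts}
 \frac L2(P_T-G_T)
 =\lim_{Y\to\infty}\sum_{W<|\gamma-t|\le Y}\frac1{\gamma-t}
 =\lim_{Y\to\infty}\biggl(\frac{Q(Y)}Y-\frac{Q(W)}W
   +\int_W^Y\frac{Q(x)}{x^2}\dd x\biggr).
\end{equation}
For $x\ge W$, \eqref{eq:count} gives
\[
 Q(x)=\Phi(t+x)+\Phi(t-x)-2\Phi(t)+O(L+\log x).
\]
Since $\Phi(tr)-t\Phi(r)$ is linear in $r$, the main term equals $t\psi(x/t)$,
where
\[
 \psi(r)=\Phi(1+r)+\Phi(1-r)-2\Phi(1).
\]
The function $\psi$ is continuous. It is $O(r^2)$ near zero by Taylor's
formula, and $O(\log r)$ near infinity because $\Phi(1-r)=-\Phi(r-1)$. Thus
$|\psi(r)|\ll\min(r^2,\sqrt r)\le r$ for $r>0$. It follows that $Q(Y)/Y\to0$,
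that $|Q(W)|/W\ll1$, and, on substituting $x=tr$ in the main term, that
\[
 \int_W^\infty\frac{|Q(x)|}{x^2}\dd x
 \ll\int_0^\infty\min(1,r^{-3/2})\dd r+\frac{L+\log W}W\ll1.
\]
The right side of \eqref{eq:parts} is therefore $O(1)$.
\end{proof}

\section{Zeros off the critical line}\label{sec:off}

It remains to compare $A_T$ with $G_T$. Absolute values suffice here: no
cancellation between zeros is needed.

\begin{proposition}[Cost of the projection]\label{prop:off}
One has
\[
 \E\min(1,|A_T-G_T|)\ll\sqrt{\frac{H(T)}T}+\frac1L.
\]
\end{proposition}

\begin{proof}
Take $s=\frac12+\ii t_T$ in \eqref{eq:key}, so that
$|s-\rho|\ge|s-\rho^*|=|t_T-\gamma|$. If $\gamma\notin(0,2T]$, then
$|t_T-\gamma|\ge T/L\ge L$. By \eqref{eq:square}, these zeros contribute
$O(1/L)$ to the right side of \eqref{eq:key}. Hence, almost surely,
\[
 |A_T-G_T|\le\sum_{0<\gamma\le2T}\frac{c_\rho}{(t_T-\gamma)^2}
 +O(\varepsilon(t_T)),\qquad c_\rho=\frac{2|\beta-\frac12|}L.
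\]
The function $\min(1,\cdot)$ is increasing and subadditive on $[0,\infty)$, and
$\int_\R\min(1,c/x^2)\dd x=4\sqrt c$ for $c\ge0$. Therefore
\[
 \E\min(1,|A_T-G_T|)\le\frac4{|I|}\sum_{0<\gamma\le2T}\sqrt{c_\rho}+O(1/L).
\]
The last sum has $O(TL)$ terms by \eqref{eq:count}, and the symmetry
$\rho\mapsto1-\overline\rho$ gives $\sum_{0<\gamma\le2T}c_\rho=4H(T)/L$. By
Cauchy--Schwarz, $\sum_{0<\gamma\le2T}\sqrt{c_\rho}\ll\sqrt{TH(T)}$, which
proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any two complex random variables $Z,Z'$ on one probability space satisfy
\[
 \dBL\bigl(\Law(Z),\Law(Z')\bigr)\le2\,\E\min(1,|Z-Z'|).
\]
Thus Lemma~\ref{lem:truncation} gives $\dBL(\Law(P_T),\Law(G_T))\ll1/L$. By the
triangle inequality, \eqref{eq:rate} follows from Proposition~\ref{prop:full},
and \eqref{eq:comparison} from Proposition~\ref{prop:off}. These two bounds
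imply the limits of $P_T$ and $A_T$. Finally, a uniform point of $[0,T]$ can be
coupled to agree with $t_T$ with probability $1-1/L$, so this change of height
does not affect the limit.
\end{proof}

\begin{remark}[Distribution functions]
Proposition~\ref{prop:full} extends to indicators of half-lines by bounded
convergence. Since the Cauchy density is bounded, Lemma~\ref{lem:truncation}
then gives, unconditionally and uniformly in $x\in\R$,
\[
 \P(P_T\le x)=\frac12+\frac{\arctan x}\pi+O\Bigl(\frac1{\log T}\Bigr).
\]
\end{remark}

\begin{remark}[Scope]
As in \cite{NN}, the limit of $A_T$ is conditional on $H(T)=o(T)$. The separate
results of that paper on general stationary measures and on varieties over
finite fields are neither used nor reproved here.
\end{remark}

\end{document}
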